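\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbT}{\mathbb T}
\newcommand{\tf}{\mathtt F}
\newcommand{\gb}{\beta}
\newcommand{\gep}{\varepsilon}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Free energy of the directed polymer in dimension $1+2$]{A short proof of the high-temperature asymptotics for the directed polymer in dimension $1+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger and Lacoin proved that the gap $\Delta\tf(\gb)$ between the annealed and quenched free energies of the directed polymer in dimension $1+2$ satisfies
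\[\lim_{\gb\to0}\gb^2\log\Delta\tf(\gb)=-\pi .\]
We give a short, self-contained proof under the original assumptions on the environment. For the lower bound, we wrap the model around a torus, where Jensen's inequality does the work of spatial coarse-graining. For the upper bound, we raise the disorder strength one site at a time, which removes the need for concentration estimates.
\end{abstract}

\maketitle

\section{Introduction}

A directed polymer is a random walk whose trajectories are reweighted by a random space-time potential. The model goes back to Huse and Henley \cite{HH}; see \cite{Zyg} for a survey. In dimension $1+d$ with $d\ge3$, the walk stays diffusive when the potential is weak \cite{Bolt}. For $d=1$ and $d=2$, an arbitrarily weak potential localizes it \cite{CSY,CV,L10}.

The case $d=2$ is marginal, and there the effect of a weak potential on the free energy is exponentially small. Berger and Lacoin \cite{BL} identified the exponential rate. The purpose of this note is to derive their result from a few elementary inequalities.

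\subsection{The model and its free energy}

Let $S=(S_t)_{t\ge0}$ be the simple random walk on $\bbZ^2$ started at the origin, with law $\bP$. Let $(\omega_{t,x})_{t\ge1,x\in\bbZ^2}$ be i.i.d.\ random variables with law $\bbP$. Writing $\omega$ for any one of them, we assume that for some $c>0$
\begin{equation}\label{eq:hyp}
\bbE[\omega]=0,\qquad \bbE[\omega^2]=1,\qquad \lambda(\gb):=\log\bbE[e^{\gb\omega}]<\infty\quad\text{for }|\gb|\le c .
\end{equation}
The partition function and the quenched free energy at inverse temperature $\gb>0$ are
\[
Z_N^\gb:=\bE\Big[e^{\gb\sum_{t=1}^N\omega_{t,S_t}}\Big],\qquad
\tf(\gb):=\lim_{N\to\infty}\frac1N\bbE[\log Z_N^\gb].
\]
The number $\tf(\gb)$ is also the almost sure limit of $\frac1N\log Z_N^\gb$, see \cite[Proposition 2.5]{CSY}. It is at most the annealed free energy $\lambda(\gb)$. The gap
\[\Delta\tf(\gb):=\lambda(\gb)-\tf(\gb)\]
measures localization, through its relation to the overlap of two replicas \cite{CH,CSY}.

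\subsection{Main result}

Lacoin \cite{L10} showed that $-C\gb^{-4}\le\log\Delta\tf(\gb)\le-C^{-1}\gb^{-2}$ for small $\gb$, and Nakashima \cite{Nak} improved the exponent $4$ to any number larger than $2$. The following statement is the main theorem of \cite{BL}.

\begin{theorem}\label{thm:main}
Under assumption \eqref{eq:hyp},
\[\lim_{\gb\to0}\gb^2\log\Delta\tf(\gb)=-\pi .\]
\end{theorem}

In \cite{BL}, the lower bound on $\Delta\tf$ combines coarse-graining with a change of measure, and requires detailed estimates on a multilinear form under a tilted law. The upper bound uses convex concentration, a gradient estimate and a truncation of the environment.

More is known today. Berger, Caravenna and Turchi \cite{BCT} refined the change of measure and coarse-graining method, and Berger and Nakajima \cite{BN} matched their bound by a percolation argument. Together these works determine $\Delta\tf(\gb)$ up to a constant factor, which we do not attempt. For Gaussian environments, possibly correlated in space, Berger and Cottini \cite{BC} obtained the exponential rate with a simplified change of measure that needs only second moment estimates. Theirs is the closest work to ours in its aim. The proof below covers every environment satisfying \eqref{eq:hyp}. It involves no coarse-grained trajectories, no tilted law and no concentration inequality for $\log Z_N^\gb$.

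\subsection{Outline of the proof and origin of the ideas}

The lower bound takes three steps.
\begin{itemize}
\item[(i)] To get $\Delta\tf(\gb)\ge1/n$, it is enough to show that the square root of the normalized partition function of length $n$ has expectation at most $1/(2n+2)$. This is the criterion of Comets and Vargas \cite{CV}, in a form used by Junk and Lacoin \cite{JL}.
\item[(ii)] Up to time $n$, the walk cannot tell $\bbZ^2$ from a torus of side about $\sqrt n\log n$. On a torus, the uniform starting law maximizes the expected square root, by concavity. If time is cut into $M$ strips, each strip therefore contributes a factor at most $\bbE[\sqrt W]$, where $W$ is the partition function of one strip with uniform starting law. Related comparisons in concave order appear in \cite{Junk}.
\item[(iii)] Since $W$ is an average over a large torus, its components of low degree are small. Bonami's inequality \cite{Bon} and the Cauchy--Schwarz inequality then give $\bbE[\sqrt W]\le1-v_q/12$, where $v_q$ is the variance of the component of degree $q$. This variance is explicit.
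\end{itemize}
Steps (i) and (ii) are in Section~\ref{sec:lower}, and step (iii) is in Section~\ref{sec:key}. The idea of using a component of high degree with bounded time gaps is due to Berger and Lacoin \cite{BL,BLpin}. Truncated expansions are also central in \cite{BCT,BC}, and in the low-degree method of statistics \cite{KWB}. Hypercontractive inequalities such as Bonami's are a standard tool for polymers, see for instance \cite{CSZ}. The gain here comes from the torus. It removes all dependence on the starting point, and it makes $W$ so flat that a crude hypercontractive bound suffices.

The upper bound is proved in Section~\ref{sec:upper}. We bound the expected logarithm of the partition function from below by means of a fractional moment at a slightly larger $\gb$, and hence by means of a second moment. This comparison is a variant of the reverse hypercontractive inequality \cite{Bor,MOS}, and we tensorize it in the usual way. For Gaussian environments, bounds of this kind were obtained by replica coupling in \cite{L11} and by Gaussian convexity in \cite{LX}.

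\subsection{Notation and elementary facts}

All asymptotic statements refer to $\gb\to0$. We set
\[
\eta_{t,x}:=e^{\gb\omega_{t,x}-\lambda(\gb)},\qquad \xi_{t,x}:=\eta_{t,x}-1,\qquad
\hat Z_N:=e^{-N\lambda(\gb)}Z_N^\gb=\bE\Big[\prod_{t=1}^N\eta_{t,S_t}\Big],
\]
and add a superscript $\gb$ when it is needed. The $\xi_{t,x}$ are centered. We have $\xi/\gb\to\omega$ and $\eta\to1$ pointwise. Moreover $|\log\eta|\le\gb(1+|\omega|)$ for small $\gb$, and $|\xi|\le|\log\eta|\,e^{|\log\eta|}$. By \eqref{eq:hyp} and dominated convergence,
\begin{equation}\label{eq:moments}
\sigma^2=\sigma^2(\gb):=\bbE[\xi^2]\sim\gb^2,\qquad \bbE[\xi^4]=O(\gb^4),
\end{equation}
and
\begin{equation}\label{eq:spm}
s_+(\gb):=\bbE[\xi^2\max(1,\eta^{-2})]\sim\gb^2,\qquad
s_-(\gb):=\bbE[\xi^2\min(1,\eta^{-2})]\sim\gb^2 .
\end{equation}

Let $\hat Z_n(x)$ be the contribution to $\hat Z_n$ of the paths with $S_n=x$. The Markov property gives
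\begin{equation}\label{eq:markov}
\hat Z_{n+k}=\sum_x\hat Z_n(x)\,\hat Z_k^{(n,x)},
\end{equation}
where each $\hat Z_k^{(n,x)}$ has the law of $\hat Z_k$ and is independent of the environment up to time $n$. Jensen's inequality with the weights $\hat Z_n(x)/\hat Z_n$ shows that $\bbE[\log\hat Z_N]$ is superadditive. Hence
\begin{equation}\label{eq:inf}
\Delta\tf(\gb)=-\lim_{N\to\infty}\frac1N\bbE[\log\hat Z_N]=\inf_{N\ge1}\Big(-\frac1N\bbE[\log\hat Z_N]\Big).
\end{equation}

Let $S'$ be an independent copy of $S$. Then $r(t):=\bP^{\otimes2}(S_t=S'_t)=16^{-t}\binom{2t}{t}^2$, and Stirling's formula gives
\begin{equation}\label{eq:D}
D(N):=\sum_{t=1}^Nr(t)\sim\frac1\pi\log N\qquad\text{as }N\to\infty .
\end{equation}

Finally, expanding $\prod_t(1+\xi_{t,S_t})$ gives $\hat Z_N=\sum_Ac_A\xi^A$. Here $A$ ranges over finite sets of sites with time coordinates in $\{1,\dots,N\}$, $\xi^A:=\prod_{(t,x)\in A}\xi_{t,x}$, and $c_A$ is the probability that the walk visits every site of $A$. The $\xi^A$ are orthogonal, so the component of degree $k$ has second moment
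\begin{equation}\label{eq:chaos}
\bbE\Big[\Big(\sum_{|A|=k}c_A\xi^A\Big)^2\Big]
=\sigma^{2k}\sum_{1\le t_1<\dots<t_k\le N}\bP^{\otimes2}\big(S_{t_i}=S'_{t_i}\text{ for all }i\le k\big).
\end{equation}
The same identity holds for a walk on a torus, with any starting law.

\section{Lower bound}\label{sec:lower}

\subsection{Reduction to one fractional moment}

Fix $\gep\in(0,1)$ and define
\begin{equation}\label{eq:param}
u:=\big\lceil e^{(1+\gep)\pi/\gb^2}\big\rceil,\qquad q:=\lceil1/\gb\rceil,\qquad M:=\big\lceil e^{\gep\pi/\gb^2}\big\rceil,\qquad \ell:=qu,\qquad n:=M\ell .
\end{equation}
We will use $M$ strips of length $\ell$. By \eqref{eq:moments} and \eqref{eq:D},
\begin{equation}\label{eq:asym}
\sigma^2D(u)\to1+\gep,\qquad\sigma^2D(\ell)\to1+\gep,\qquad\gb^2\log n\to(1+2\gep)\pi .
\end{equation}

\begin{proposition}\label{prop:frac}
For $\gb$ small enough, $\bbE\big[\hat Z_n^{1/2}\big]\le2n^{-2}$.
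\end{proposition}

Let us deduce the lower bound. Since $S_n$ takes $(n+1)^2$ values, the Cauchy--Schwarz inequality gives $\sum_x\hat Z_n(x)^{1/2}\le(n+1)\hat Z_n^{1/2}$. Apply the subadditivity of the square root to \eqref{eq:markov} and iterate. For $\gb$ small and every $m\ge1$, this yields
\[
\bbE\big[\hat Z_{mn}^{1/2}\big]\le\Big(\sum_x\bbE\big[\hat Z_n(x)^{1/2}\big]\Big)^m\le\Big(\frac{2(n+1)}{n^2}\Big)^m\le e^{-m}.
\]
By Jensen's inequality, $\bbE[\log\hat Z_{mn}]\le-2m$, so that $\Delta\tf(\gb)\ge2/n$. In view of \eqref{eq:asym}, and since $\gep$ is arbitrary,
\begin{equation}\label{eq:lower}
\liminf_{\gb\to0}\gb^2\log\Delta\tf(\gb)\ge-\pi .
\end{equation}

\subsection{Passing to a torus}

Let $R:=\lceil\sqrt n\log n\rceil$ and $L:=2R+1$. Hoeffding's inequality, applied to each coordinate at each time, shows that for small $\gb$
\begin{equation}\label{eq:exit}
\bP\big(S\text{ leaves }[-R,R]^2\text{ by time }n\big)\le4n\,e^{-R^2/(2n)}\le n^{-4}.
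\end{equation}
Identify $[-R,R]^2\cap\bbZ^2$ with the torus $\bbT:=(\bbZ/L\bbZ)^2$, and let $\bar S$ be the walk reduced modulo $L$. For a probability measure $\mu$ on $\bbT$, set
\[
Y_N(\mu):=\bE_\mu\Big[\prod_{t=1}^N\eta_{t,\bar S_t}\Big],
\]
where $\bar S_0$ has law $\mu$ under $\bP_\mu$. Let $W:=Y_\ell(\mu_*)$, where $\mu_*$ is the uniform measure on $\bbT$.

\begin{lemma}\label{lem:torus}
For $\gb$ small enough, $\bbE\big[\hat Z_n^{1/2}\big]\le\bbE[W^{1/2}]^M+n^{-2}$.
\end{lemma}

\begin{proof}
A path that stays in $[-R,R]^2$ has the same weight in $\hat Z_n$ as in $Y_n(\delta_0)$. By \eqref{eq:exit}, the contribution of the other paths to $\hat Z_n$ has mean at most $n^{-4}$. Hence
\[\bbE\big[\hat Z_n^{1/2}\big]\le\bbE\big[Y_n(\delta_0)^{1/2}\big]+n^{-2}.\]

Let $\mu$ be any probability measure on $\bbT$. The variables $Y_\ell(\mu(\cdot+y))$, $y\in\bbT$, all have the same law, and their average over $y$ is $W$. By concavity,
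\begin{equation}\label{eq:flat}
\bbE\big[Y_\ell(\mu)^{1/2}\big]\le\bbE[W^{1/2}].
\end{equation}
Now condition on the environment up to time $j\ell$. By the Markov property, the ratio $Y_{(j+1)\ell}(\delta_0)/Y_{j\ell}(\delta_0)$ has the conditional law of $Y_\ell(\mu)$, where $\mu$ is the endpoint distribution of the polymer at time $j\ell$ and is fixed by the conditioning. Using \eqref{eq:flat} for $j=M-1,\dots,0$, we obtain $\bbE[Y_n(\delta_0)^{1/2}]\le\bbE[W^{1/2}]^M$.
\end{proof}

Proposition~\ref{prop:frac} is an immediate consequence of Lemma~\ref{lem:torus} and the following estimate for a single strip.

\begin{lemma}\label{lem:key}
For $\gb$ small enough, $\bbE[W^{1/2}]\le1-\dfrac{2\log n}{M}$.
\end{lemma}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

As in \eqref{eq:chaos}, write $W=1+\sum_{k\ge1}W_k$, where $W_k$ is the component of degree $k$ in the variables $\xi$. Set
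\[
v_k:=\bbE[W_k^2],\qquad K:=4\|\xi\|_4^2/\sigma^2 .
\]
By \eqref{eq:moments}, $K$ stays bounded as $\gb\to0$. Lemma~\ref{lem:key} follows by combining the next two statements. The first one holds for any non-negative multilinear polynomial of mean one.

\begin{lemma}\label{lem:hell}
If $K^{2q}\sum_{k=1}^{2q}v_k\le1$, then $\bbE[W^{1/2}]\le1-v_q/12$.
\end{lemma}

\begin{lemma}\label{lem:var}
For $\gb$ small enough, $K^{2q}\sum_{k=1}^{2q}v_k\le1$ and $Mv_q\ge24\log n$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:hell}}

We use Bonami's inequality in the following form: every multilinear polynomial $f=\sum_Aa_A\xi^A$ satisfies
\begin{equation}\label{eq:bonami}
\|f\|_4^2\le\sum_A(K\sigma^2)^{|A|}a_A^2 .
\end{equation}
We recall the usual induction on the number of variables (compare \cite[Chapter 9]{OD}). Write $f=g+h$ with $h=\xi_1f_1$, where $g$ and $f_1$ do not involve the variable $\xi_1$. Since $\bbE[g^3h]=0$ and $4gh^3\le2g^2h^2+2h^4$,
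\[
\bbE[f^4]\le\bbE[g^4]+8\,\bbE[g^2h^2]+3\,\bbE[h^4]\le\big(\|g\|_4^2+4\|h\|_4^2\big)^2=\big(\|g\|_4^2+K\sigma^2\|f_1\|_4^2\big)^2 .
\]
This is the induction step, and \eqref{eq:bonami} is proved. In particular $\|W_q\|_4^2\le K^qv_q$.

The expectation $\bbE[\xi^A\xi^{B}\xi^C]$ vanishes unless $C\subseteq A\cup B$. Therefore $W_q^2$ is orthogonal to $W_k$ for all $k>2q$, and
\[
\bbE\big[W_q^2(W-1)\big]=\bbE\Big[W_q^2\sum_{k=1}^{2q}W_k\Big]\le K^qv_q\Big(\sum_{k=1}^{2q}v_k\Big)^{1/2}\le v_q .
\]
It follows that
\[
\bbE\big[W_q^2(W^{1/2}+1)^2\big]\le2\,\bbE\big[W_q^2(W+1)\big]\le6v_q .
\]
On the other hand, $v_q=\bbE[W_q(W-1)]=\bbE[W_q(W^{1/2}+1)(W^{1/2}-1)]$. By the Cauchy--Schwarz inequality and $\bbE[W]=1$,
\[
v_q^2\le6v_q\,\bbE\big[(W^{1/2}-1)^2\big]=12v_q\big(1-\bbE[W^{1/2}]\big). 
\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:var}}

Let $\bar r(t):=\bP^{\otimes2}(S_t\equiv S'_t\bmod L)$. Two congruent points of $[-R,R]^2$ are equal, so \eqref{eq:exit} gives
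\[r(t)\le\bar r(t)\le r(t)+2n^{-4}\qquad\text{for }t\le n .\]
Two independent walks on $\bbT$ started from $\mu_*$ coincide at any given time with probability $L^{-2}$. Hence \eqref{eq:chaos} reads
\begin{equation}\label{eq:vk}
v_k=\frac{\sigma^{2k}}{L^2}\sum_{1\le t_1<\dots<t_k\le\ell}\ \prod_{i=2}^k\bar r(t_i-t_{i-1}).
\end{equation}

For the first claim, let $t_1$ and all the gaps $t_i-t_{i-1}$ range freely over $\{1,\dots,\ell\}$. For small $\gb$ we have $\sigma^2\le1$ and, by \eqref{eq:asym}, $\sigma^2\sum_{t\le\ell}\bar r(t)\le2$. As $\ell/L^2\le\ell/n=1/M$, we get $v_k\le2^{k-1}/M$. Thus
\[K^{2q}\sum_{k=1}^{2q}v_k\le\frac{(2K)^{2q}}M,\]
which tends to zero because $q=O(\gb^{-1})$ while $\log M\ge\gep\pi\gb^{-2}$.

For the second claim, keep only the terms of \eqref{eq:vk} in which $t_1$ and all the gaps are at most $u$. Every such choice is allowed, because $qu=\ell$. For small $\gb$ we have $L^2\le9n(\log n)^2$ and $\sigma^2D(u)\ge1+\gep/2$. Since $Mu=n/q$,
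\[
Mv_q\ge\frac{\sigma^2Mu}{L^2}\big(\sigma^2D(u)\big)^{q-1}\ge\frac{\sigma^2}{9q(\log n)^2}\Big(1+\frac\gep2\Big)^{q-1}.
\]
The last fraction is of order $\gb^7$, and the factor next to it grows exponentially in $1/\gb$. Their product eventually exceeds $24\log n$, which is of order $\gb^{-2}$. \qed

\section{Upper bound}\label{sec:upper}

Fix $p\in(0,1)$ and set $\gamma:=\gb/(1-p)$. We compare the model at $\gb$ with the model at $\gamma$.

\begin{proposition}\label{prop:compare}
There is $\gb_p>0$ such that, for all $\gb\le\gb_p$ and all $N\ge1$,
\[p\,\bbE\big[\log\hat Z_N^\gb\big]\ge\log\bbE\big[(\hat Z_N^\gamma)^p\big].\]
\end{proposition}

\subsection{Conclusion by a second moment bound}

Take $N:=\lceil e^{(1-p)\pi/\gamma^2}\rceil$, so that $\sigma^2(\gamma)D(N)\to1-p$. The sum over times in \eqref{eq:chaos} is at most $D(N)^k$. Hence, for small $\gb$,
\[
\bbE\big[(\hat Z_N^\gamma)^2\big]\le\sum_{k\ge0}\big(\sigma^2(\gamma)D(N)\big)^k\le\frac2p .
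\]
By H\"older's inequality, any $Z\ge0$ of mean one satisfies $\bbE[Z^p]\,\bbE[Z^2]^{1-p}\ge1$. Therefore $\bbE[(\hat Z_N^\gamma)^p]\ge p/2$, and \eqref{eq:inf} together with Proposition~\ref{prop:compare} gives
\[
\Delta\tf(\gb)\le-\frac1N\bbE\big[\log\hat Z_N^\gb\big]\le\frac{\log(2/p)}{p}\,e^{-(1-p)^3\pi/\gb^2}.
\]
Letting $\gb\to0$ and then $p\to0$, we find $\limsup_{\gb\to0}\gb^2\log\Delta\tf(\gb)\le-\pi$. With \eqref{eq:lower}, this proves Theorem~\ref{thm:main}.

\subsection{Proof of Proposition \ref{prop:compare}}

We begin with a single site. We claim that for small $\gb$, and all $a,b\ge0$ with $a+b>0$,
\begin{equation}\label{eq:onesite}
p\,\bbE\big[\log(a+b\eta^\gb)\big]\ge\log\bbE\big[(a+b\eta^\gamma)^p\big].
\end{equation}
By homogeneity we may take $a+b=1$. Then $a+b\eta=1+b\xi$ lies between $1$ and $\eta$, and Taylor's formula with Lagrange remainder gives
\begin{align*}
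\log(1+b\xi)&\ge b\xi-\tfrac12b^2\xi^2\max(1,\eta^{-2}),\\
(1+b\xi)^p&\le1+pb\xi-\tfrac12p(1-p)b^2\xi^2\min(1,\eta^{-2}).
\end{align*}
So the left side of \eqref{eq:onesite} is at least $-\frac12pb^2s_+(\gb)$, and the right side is at most $-\frac12pb^2(1-p)s_-(\gamma)$. By \eqref{eq:spm}, the ratio $(1-p)s_-(\gamma)/s_+(\gb)$ tends to $1/(1-p)>1$. This proves the claim, with a threshold on $\gb$ that does not depend on $a$ or $b$.

We now exchange the weights one at a time. Label by $1,\dots,m$ the space-time sites that the walk can reach by time $N$. Then $\hat Z_N=\Phi(\eta_1,\dots,\eta_m)$, where $\Phi$ does not depend on $\gb$ and is a convex combination of products of distinct variables. In particular $|\log\Phi(x)|\le\sum_i|\log x_i|$, so all the logarithms below are integrable. Let $(\eta_i)$ and $(\eta_i')$ be independent families of weights with parameters $\gb$ and $\gamma$, with expectations $\bbE$ and $\bbE'$. Define
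\[
H_j:=\bbE\log\bbE'\big[\Phi(\eta_1,\dots,\eta_j,\eta'_{j+1},\dots,\eta'_m)^p\big],\qquad0\le j\le m .
\]
The proposition asserts that $H_m\ge H_0$, so it suffices to show that $H_j\ge H_{j-1}$ for each $j$.

Fix $\eta_1,\dots,\eta_{j-1}$, and let $\bbE_j$ denote the expectation over $\eta_j$ alone. As a function of its $j$-th argument $x$, the polynomial $\Phi$ equals $a+bx$, where $a,b\ge0$ depend only on $\eta'_{j+1},\dots,\eta'_m$. The functional $f\mapsto\log\bbE'[e^f]$ is convex, by H\"older's inequality. Jensen's inequality for this functional, followed by \eqref{eq:onesite}, gives
\[
\bbE_j\log\bbE'\big[(a+b\eta_j)^p\big]\ge\log\bbE'\Big[e^{p\,\bbE_j\log(a+b\eta_j)}\Big]\ge\log\bbE'\big[(a+b\eta'_j)^p\big].
\]
Averaging over $\eta_1,\dots,\eta_{j-1}$ yields $H_j\ge H_{j-1}$. \qed

\end{document}
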